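\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\H}{{\mathbb{H}}}
\newcommand{\F}{{\mathsf{F}}}
\newcommand{\bD}{{\mathbf{D}}}
\newcommand{\bJ}{{\mathbf{J}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bW}{{\mathbf{W}}}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Deformation to all orders of line bundles on coisotropic subvarieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when a line bundle on a smooth semiregular coisotropic subvariety
$Y$ of a symplectic variety deforms, to a given finite order or to all orders,
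to a module over a deformation quantization. We show that semiregularity cannot
be omitted, and give a finer first order criterion which holds for every
projective $Y$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex algebraic variety with a symplectic form $\omega$
and a deformation quantization $\O_\hbar$ of its structure sheaf. Let $L$ be a
line bundle on a smooth coisotropic subvariety $Y\subset X$ with normal bundle
$N$. We ask whether $L$ has a deformation of order $m$, i.e. whether it deforms
to a module over $\O_\hbar/\hbar^{m+1}$, or over $\O_\hbar$ itself if
$m=\infty$.

For $m=1$, Baranovsky, Ginzburg and Pecharich found a necessary equation in
$H^1(Y,N)$, which is sufficient if $H^2(Y,\O_Y)=0$, cf. Theorem 7 and
Corollary 8 of \cite{BGP}. Pecharich \cite{Pe} treated vector bundles, and also
$m=2$ when in addition $H^1(Y,N)=0$. Both papers allow a degenerate Poisson
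structure, which we do not. For Lagrangian $Y$ the case $m=\infty$ was settled
in \cite{BGKP}, and in higher rank in \cite{BC}. If $Y$ is projective and not
Lagrangian then $\overline\omega$ is a nonzero class in $H^2(Y,\O_Y)$, so none
of these existence theorems applies, even for $m=1$. Obstructions for $Y=X$ are
studied in \cite{NT}, \cite{BK}, \cite{BH}, and related $C^\infty$ problems in
\cite{Bo}, \cite{LYY}.

Let $2p$ be the rank of $\sigma=\omega|_Y$, let $Q$ be the conormal bundle of
the null foliation, and let $\per(\O_\hbar)$ be the period of the quantization.
Our criterion uses the class
$$
\iota(L)=\hbar^p\Big[\widehat A(Q)\exp\Big(\hbar^{-1}\per(\O_\hbar)|_Y-c_1(L)
+\tfrac12c_1(K_Y)\Big)\Big]_{2p+2}=\sum_{k\geq0}\iota_k\hbar^k
$$
in $H^{2p+2}_{DR}(Y)[[\hbar]]$. Baranovsky \cite{Ba} proved that it vanishes if
$L$ deforms to all orders. We prove the converse, and a version for each finite
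order, when $Y$ is \textit{semiregular}. This means that multiplication by
$\sigma^p$ is injective on the second leafwise cohomology and on its
truncations, cf. Section 2.1. For a projective semiregular $Y$, Theorem
\ref{main} of Section 3.4 says that \textit{$L$ deforms to all orders if and
only if $\iota(L)=0$, and to order $m$ if and only if}
$$
\iota_0=\ldots=\iota_{m-2}=0,\qquad \iota_{m-1}\in\F^{2p+2},\qquad
\iota_m\in\F^{2p+1},
$$
where $\F$ is the Hodge filtration. If $Y$ is not projective one must also ask
that the operator $\gamma$ of \cite{BGP} exist, and be flat when $m\geq2$. The
conditions are necessary for every $Y$.

In Section 4.1 we show that the theorem applies to projective $Y$ whose null
foliation is a smooth fibration or a direct summand of $T_Y$, and to nef and big
smooth divisors in a projective $X$. Lagrangian subvarieties are always
semiregular. In Section 4.2 we compute the obstruction in $H^2(Y,\O_Y)$ left
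open in \cite{BGP}. This gives a first order criterion for \textit{every}
projective $Y$, cf. Theorem \ref{first}.

One would like $\iota(L)=0$ to be sufficient for all projective $Y$. Theorem
\ref{sharp} shows that this is false: in an abelian variety, a line bundle with
$\iota(L)=0$ can be first obstructed at any order $m\geq3$. Finally, Section 4.3
of \cite{BGP} predicts that a twist by a line bundle which is flat along the
null foliation preserves the existence of second order deformations. Theorem
\ref{twist} disproves this.

We use the method of Fedosov \cite{Fe}, in the form given to it in \cite{NT},
\cite{BK}, \cite{BGKP} and \cite{Ba}. The idea of detecting obstructions by a
semiregularity map is due to Bloch \cite{Bl}; see \cite{BF}, \cite{Pr},
\cite{Per} for its extensions to sheaves and to noncommutative families.

\section{Generalities}

A quantization is a sheaf $\O_\hbar$ of complete flat $\C[[\hbar]]$-algebras
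with $\O_\hbar/\hbar=\O_X$ and $[f,g]\equiv\hbar\{f,g\}$ modulo $\hbar^2$. The
Poisson bivector is $P$, and $\{y,x\}=1$ for $\omega=dx\wedge dy$. A deformation
of $L$ of order $m$ is a sheaf of left $\O_\hbar/\hbar^{m+1}$-modules, flat over
$\C[\hbar]/\hbar^{m+1}$, with reduction $L$. For $m=\infty$ it is a complete
$\O_\hbar$-module flat over $\C[[\hbar]]$. Characteristic classes are computed
from curvature, without factors of $2\pi i$.

\subsection{Leafwise forms.}

Let $q$ be the codimension of $Y$, so that $\dim Y=2p+q$. The map
$y\mapsto\{y,\cdot\}$ identifies $N^\vee$ with the null foliation
$T_F\subset T_Y$. Dually we have
$$
0\to Q\to\Omega^1_Y\to N\to0,
$$
where $Q$ is symplectic of rank $2p$. In particular $\det N\simeq K_Y$. The
leafwise de Rham complex $\Omega^\bullet_F=\Lambda^\bullet N$ is the quotient of
$\Omega_Y^\bullet$ by the ideal generated by $Q$. Multiplication by $\sigma^p$
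embeds it into $\Omega_Y^{\bullet+2p}$ and induces
$$
s_j:\H^2(Y,\Omega_F^{\leq j})\to\H^{2p+2}(Y,\Omega_Y^{\leq2p+j}),\qquad
j=0,1,\infty.
$$
We call $Y$ \textit{semiregular} if these three maps are injective. For $p=0$
they are identity maps. We write $\F^j\subset H^\bullet_{DR}(Y)$ for the kernel
of the map to $\H^\bullet(Y,\Omega_Y^{<j})$.

\subsection{Jets.}

Choose a torsor $\pi:S\to Y$ under a vector bundle such that $S$ is affine; it
exists by the Jouanolou--Thomason theorem \cite[\S4]{We}. We drop $\pi^*$ from
the notation for bundles, and identify sheaves on $S$ with their global
sections. Let $\Omega$ be the de Rham complex of $S$, and $\Omega(\mathbf G)$
the forms with values in $\mathbf G$. Let $\F^j\subset\Omega$ be the $j$-th
power of the ideal generated by $\Omega^1_Y$, and $(Q)\subset\F^1$ the ideal
generated by $Q$. By the Poincar\'e lemma along the fibers of $\pi$, the
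complexes $\Omega$, $\Omega/\F^j$ and $\Omega/(Q)$ compute the hypercohomology
of $\Omega_Y^\bullet$, $\Omega_Y^{<j}$ and $\Omega_F^\bullet$.

Let $\mathfrak m$ be the kernel of $\O_S\otimes_\C\pi^{-1}\O_\hbar\to\O_S$. For
a coherent $\O_\hbar$-module $\mathcal G$ let $J\mathcal G$ be the
$\mathfrak m$-adic completion of $\O_S\otimes_\C\pi^{-1}\mathcal G$, with the
flat connection $\nabla=d\otimes1$. The ideal $\mathfrak m$ is generated by
$\hbar$ and by elements which are central modulo $\hbar$. Hence modulo any power
of $\hbar$ it has the Artin--Rees property \cite[\S4.2]{MR}, and $J$ is exact on
modules killed by a power of $\hbar$. In particular $J$ preserves flatness in
$\hbar$ and commutes with reduction modulo $\hbar$. For a vector bundle $G$ on
$Y$ we get the pullback of the usual jet bundle, and $\pi_*\Omega(JG)$ is an
acyclic resolution of $G$ which remains exact on sections over affine open sets.

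Let $\mathcal J\subset\O_\hbar$ be the preimage of the ideal of $Y$, and put
$\bD=J\O_\hbar$, $\bJ=J\mathcal J$. Since $S$ is affine, the symplectic bundle
$V=\pi^*(\Omega^1_X|_Y)$ splits as $Q\oplus N\oplus N^\vee$, with $N$ isotropic
and orthogonal to $Q$. We write $x_i$, $y_i$ for local frames of $N$, $N^\vee$
with $P(y_i,x_j)=\delta_{ij}$. Let $\bW(V)=\widehat{Sym}(V)[[\hbar]]$ with the
Moyal product. It is graded by \textit{weight}, with $V$ of weight 1 and $\hbar$
of weight 2. The component of $f$ in $\O_S[[\hbar]]$ is denoted by $f(0)$.

\begin{lemma}\label{darboux}
There is an isomorphism of $\O_S[[\hbar]]$-algebras $\bD\simeq\bW(V)$, inducing
the identity on $V$, under which $\bJ$ is the ideal generated by $\hbar$ and
$N^\vee$.
\end{lemma}
\textit{Proof.} Choose a linear lift $t:V\to\mathfrak m\bD$. Symmetrized
products identify $\bD$ with $\widehat{Sym}(V)[[\hbar]]$ as a module, and
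$[t(u),t(v)]=\hbar(P(u,v)+c(u,v))$ with $c$ of weight at least $k\geq1$. By the
Jacobi identity the weight $k$ part of $c$ is a closed polynomial 2-form. It is
therefore $\{u,h(v)\}-\{v,h(u)\}$ for some $h$ of weight $k+1$. Replacing $t$ by
$t-h$ raises $k$, and in the limit we obtain an isomorphism of algebras.

Modulo $\hbar$, the ideal $\bJ$ is generated by elements $y_i-g_i$, where
$g_i\in\widehat{Sym}(Q\oplus N)$ have order at least $k\geq2$. As $Y$ is
coisotropic, $\partial_{x_i}g_j-\partial_{x_j}g_i=\{g_i,g_j\}$, which has order
at least $k$. So the degree $k$ part of $g_i$ is $\partial_{x_i}f$ for some $f$
of degree $k+1$. Applying $\exp(-\ad f/\hbar)$ raises $k$, and this process
converges as well. $\square$

\bigskip
\noindent
Fix such an isomorphism. Let $\bW=\bW(Q)$, $\bW_0=\bW/\hbar$, and let
$\bU=\bW[[x]]$ be the closed subalgebra generated by $Q$ and $N$. Then
$\bU/\hbar=J\O_Y$, and $J\Omega_F^\bullet$ is the de Rham complex of this
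algebra in the variables $x$. Its differential $d_x$ commutes with $\nabla$, and
it resolves $\bW_0$. Thus $\Omega(\bW_0)$ computes
$\H^\bullet(Y,\Omega^\bullet_F)$.

\begin{lemma}\label{classes}
(i) The class $[c]\in\H^2(Y,\Omega_F^\bullet)$ of a closed
$c\in\Omega^2(\bW_0)$ is represented by $c(0)$ modulo $(Q)$, and
$s_\infty[c]=[\sigma^pc(0)]$.

(ii) The image of $[c]$ in $\H^2(Y,\Omega_F^{\leq1})$ is zero if and only if
$c=\nabla\psi$ and $d_x\psi=\nabla\phi$ for some $\psi\in\Omega^1(J\O_Y)$ and
$\phi\in J\Omega^1_F$.

(iii) The class in $H^2(Y,\O_Y)$ of a closed $c\in\Omega^2(J\O_Y)$ is
represented by $c(0)$ modulo $\F^1$.
\end{lemma}
\textit{Proof.} The rule $\alpha\otimes\alpha'\mapsto\alpha\wedge\pi^*\alpha'$
defines morphisms of resolutions $\Omega(J\Omega_F^\bullet)\to\Omega/(Q)$ and
$\Omega(J\O_Y)\to\Omega/\F^1$. This gives (i) and (iii). The equations in (ii)
say that $c$ is exact in the total complex of $\Omega(J\Omega_F^{\leq1})$.
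$\square$

\subsection{The period.}

Choose connections on $L$ and $N$ and a symplectic connection on $Q$, all over
$S$. They induce connections on the associated bundles, all denoted by
$\nabla_0$. We regard the curvatures $R_V$ and $R_Q$ as forms with values in
$\mathfrak{sp}(V)=\hbar^{-1}Sym^2V$ and $\mathfrak{sp}(Q)=\hbar^{-1}Sym^2Q$.
Every continuous $\O_S[[\hbar]]$-linear derivation of $\bD$ is the commutator
with an element of $\hbar^{-1}\bD$. Hence $\nabla=\nabla_0+\ad a$ for a unique
$a\in\hbar^{-1}\Omega^1(\bD)$ with $a(0)=0$. Since $\nabla$ is flat,
$$
\varpi=-(R_V+\nabla_0a+a^2)
$$
is a closed scalar 2-form. Gauge transformations do not change it, and adding a
scalar form to $a$ changes it by an exact form, so its class is independent of
the choices. The same construction over $X$ defines the \textit{period}, or
Deligne--Fedosov class, cf. \cite{Fe}, \cite{BK}:
$$
\per(\O_\hbar)=[\omega]+\hbar\omega_1+\hbar^2\omega_2+\ldots\in
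H^2_{DR}(X)[[\hbar]],\qquad\per(\O_\hbar)|_Y=[\hbar\varpi].
$$

For $v\in V$, the form $(\nabla v)(0)$ is, modulo $\hbar$, minus the image of
$v$ in $\Omega^1_Y$. This determines the weight $-1$ part of $a$, and has three
consequences. First, $\hbar\varpi\equiv\sigma$ modulo $\hbar$. Second, $\nabla$
does not decrease weight modulo $\F^1$. Third, the component of the weight $-1$
part of $a$ along $Q\subset V$ has coefficients in $(Q)$.

\subsection{The local index theorem.}

Let $\mathcal W_n$ be the polynomial Weyl algebra on $2n$ generators with
$\hbar=1$, viewed as a Lie algebra. Its symbols of degree 0 and 2 form the
subalgebra $\mathfrak h_n=\C\oplus\mathfrak{sp}_{2n}$. Let $\pr$ be the
projection to $\mathfrak h_n$ along the other degrees. Let $\Phi_k(\lambda+r)$
be the part of degree $k$ of
$$
e^\lambda\widehat A(r),\qquad\widehat A(r)={\det}^{1/2}\frac{r/2}{\sinh(r/2)},
\qquad\lambda\in\C,\ r\in\mathfrak{sp}_{2n}.
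$$
Up to a nonzero factor, its Chern--Weil cocycle in
$C^{2k}(\mathcal W_n,\mathfrak h_n)$ is the alternation of
$\Phi_k(\pr[\cdot,\cdot],\ldots,\pr[\cdot,\cdot])$ on $\ker\pr$. We put
$\Phi=\Phi_{p+1}$. The next lemma is a form of the vanishing lemma of
\cite[\S3.3]{Ba}.

\begin{lemma}\label{ffs}
The Chern--Weil cocycle of $\Phi$ is the coboundary of a cochain
$\tau\in C^{2p+1}(\mathcal W_p,\mathfrak h_p)$.
\end{lemma}
\textit{Proof.} Theorem 5.1 of \cite{FFS} states that the Chern--Weil cocycle of
$\Phi_n$ on $\mathcal W_n$ is cohomologous, up to a nonzero factor, to the
alternation of $\tau_{2n}(1\otimes a_1\otimes\ldots\otimes a_{2n})$. The
Hochschild cocycle $\tau_{2n}$, defined in \cite[\S2.3]{FFS}, factors through
the operator
$\sum_{\nu\in S_{2n}}\mathrm{sgn}(\nu)\,1\otimes\partial_{\nu(1)}\otimes\ldots
\otimes\partial_{\nu(2n)}$. So it vanishes if all the $a_i$ lie in
$\mathcal W_{n-1}$. Take $n=p+1$ and restrict to $\mathcal W_p$. $\square$

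\section{Line bundles and the index class}

Put
$$
\Theta=\hbar^{-1}\per(\O_\hbar)|_Y-c_1(L)+\tfrac12c_1(K_Y)
=\hbar^{-1}[\sigma]+\Theta_0+\hbar\,\omega_2|_Y+\ldots
$$
and let $\iota(L)=\sum\iota_k\hbar^k$ be the component of
$\hbar^p\widehat A(Q)e^\Theta$ in degree $2p+2$. Here
$\widehat A(Q)=1+c_2(Q)/24+\ldots$, and there is no pole because
$\sigma^{p+1}=0$.

\subsection{The standard module.}

Let $\bM=(\bD/\bD N^\vee)\otimes L=\bU\otimes L$. It is a $\bD$-$\bW$-bimodule
on which $y_i$ acts as $\hbar\partial_{x_i}$, so $\bJ\bM=\hbar\bM$. Connections
on $\bD$-modules will always satisfy the Leibniz rule with respect to $\nabla$.

Call $b\in\hbar^{-1}\Omega^1(\bW)$ \textit{admissible} if
$\hbar(a-b)\in\Omega^1(\bJ)$. As $\nabla$ and $\nabla_0$ preserve $\bJ$, the
image of $\hbar a$ modulo $\bJ$ is independent of $x$. Hence admissible forms
exist, and they form a torsor over $\Omega^1(\bW)$. For each of them
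$\nabla_0+\ad b$ reduces to $\nabla$ on $\bW_0$, and
$$
\nabla^bu=\nabla_0u+au-ub
$$
is a connection on $\bM$. The Moyal symbol $x_iy_j$ acts on $\bM$ as
$\hbar(x_i\partial_{x_j}+\frac12\delta_{ij})$. Therefore
$\nabla_0^2u=R_Vu-uR_Q+(R_L-\frac12\tr R_N)u$, and
\begin{equation}\label{curv}
(\nabla^b)^2u=-uB,\qquad B=\theta+R_Q+\nabla_0b+b^2,\qquad
\theta=\varpi-R_L+\tfrac12\tr R_N.
\end{equation}
The closed form $\theta$ represents $\Theta$. Since $\nabla^b$ preserves $\bM$,
the form $B$ has no pole in $\hbar$. We write $B=\sum B_k\hbar^k$ and
$\beta=B(0)=\sum\beta_k\hbar^k$.

If $\hbar^k$ divides $B$, the Bianchi identity shows that
$B_k\in\Omega^2(\bW_0)$ is closed. Moreover, for $k\geq0$ and
$c\in\Omega^1(\bW)$,
\begin{equation}\label{change}
b\mapsto b+\hbar^kc\quad\textrm{changes $B$ by $\hbar^k\nabla c$ modulo
$\hbar^{k+1}$.}
\end{equation}

\subsection{The obstruction in $\H^2(Y,\Omega_F^\bullet)$.}

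Write $b=b^{(0)}+b^{(2)}+n$, where $b^{(j)}$ is the part of polynomial degree
$j$ in $Q$, so that $n$ has degrees $1,3,4,\ldots$. Let $R$ be the curvature of
the symplectic connection $\nabla_1=\nabla_0+\ad b^{(2)}$ on $Q[[\hbar]]$. The
form $b^{(0)}$ has no pole, and we put
$\theta^b=\theta+db^{(0)}=\hbar^{-1}\sigma+\theta^b_0+\hbar\theta^b_1+\ldots$.
Then
\begin{equation}\label{split}
B=\theta^b+R+\nabla_1n+n^2.
\end{equation}
The part of $n$ of degree $j$ contributes a multiple of $\hbar^{j-2}$ to
$n^2(0)$, and the polar part of $n^{(1)}$ has coefficients in $(Q)$. So the
scalar terms of order $\hbar^0$ in \eqref{split} give
\begin{equation}\label{zeta}
\zeta:=\theta^b_0-\beta_0\in(Q).
\end{equation}

\begin{prop}\label{index}
Suppose that $\hbar^k$ divides $B$, where $k\geq0$.

(i) We have $\iota_j=0$ for $j<k$, and
$p!\,\iota_k=[\sigma^p\beta_k]=s_\infty[B_k]$.

(ii) If $\beta_k\in\F^2$ then $p!\,\iota_{k+1}$ is represented modulo
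$\F^{2p+1}$ by $\sigma^p\beta_{k+1}$.
\end{prop}
\textit{Proof.} For $p=0$ we have $\beta=\theta^b$ and the claims are clear, so
let $p\geq1$. Rescaling the generators by $\hbar^{1/2}$ transports the invariant
cochain $\tau$ of Lemma \ref{ffs} to an $\O_S[[\hbar]]$-multilinear cochain on
$\hbar^{-1}\bW$. On arguments $\hbar^{-1}f_i$ with $f_i\in Sym^{j_i}Q$ its value
lies in $\hbar^e\O_S$, where $2e=\sum(j_i-2)$. A nonzero value requires
$j_i\neq0,2$ for all $i$. At most $2p$ of the $2p+1$ arguments can be linear,
since $\tau$ is alternating, so $2e\geq1-2p$. Invariance under $-1\in Sp_{2p}$
shows that $e$ is an integer. Therefore
\begin{equation}\label{pole}
\tau(\hbar^{-1}\bW,\ldots,\hbar^{-1}\bW)\subset\hbar^{1-p}\O_S[[\hbar]],
\end{equation}
and only finitely many degrees contribute to each power of $\hbar$.

After multiplying $\tau$ by a constant, Lemma \ref{ffs} gives
$\Phi(-\pr\,n^2)=\tau(n^2,n,\ldots,n)$. By invariance,
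$d\tau(n,\ldots,n)=(2p+1)\tau(\nabla_1n,n,\ldots,n)$. Substituting
\eqref{split} we obtain
$$
\Phi(\theta^b+R-\pr B)=\tau(B,n,\ldots,n)-\tfrac1{2p+1}\,d\tau(n,\ldots,n).
$$
Multiply by $\hbar^p$. As $B$ takes values in $\hbar^{k+1}\cdot\hbar^{-1}\bW$,
the first term on the right becomes divisible by $\hbar^{k+2}$, by \eqref{pole}.
On the left, the quadratic part of $B$ takes values in
$\hbar^{k+1}\mathfrak{sp}(Q)[[\hbar]]$. The terms of $\Phi(\lambda+r)$ which
involve $r$ have degree at most $p-1$ in $\lambda$, so this part of $B$ also
contributes a multiple of $\hbar^{k+2}$. Thus
\begin{equation}\label{trans}
\hbar^p\,\Phi(\theta^b-\beta+R)\equiv-\frac{\hbar^p}{2p+1}\,d\tau(n,\ldots,n)
\pmod{\hbar^{k+2}}.
\end{equation}
The class $\iota(L)$ is represented by $\hbar^p\Phi(\theta^b+R)$. Subtract the
left side of \eqref{trans} from this form. The terms involving $R$ cancel modulo
$\hbar^{k+2}$, for the same reason as before. Modulo $\hbar^{k+2}$ we are left
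with
$$
\frac{\hbar^p}{(p+1)!}\Big((\theta^b)^{p+1}-(\theta^b-\beta)^{p+1}\Big)\equiv
\frac{\beta}{p!}\Big(\sigma^p+\hbar\,p\,\sigma^{p-1}\big(\zeta+\tfrac12\beta_0\big)\Big).
$$
Together with Lemma \ref{classes} this proves (i). In (ii) we have
$\beta_0\in\F^2$, whether or not $k=0$. Then
$\beta_k\sigma^{p-1}(\zeta+\frac12\beta_0)\in\F^{2p+1}$ by \eqref{zeta}.
$\square$

\subsection{The obstruction in $H^2(Y,\O_Y)$.}

The jets of a deformation of finite order $m$ need not be isomorphic to
$\bM/\hbar^{m+1}$. For $\phi=\sum\phi_i\,dx_i\in J\Omega^1_F$ consider the
derivation $v=\sum\phi_i\partial_{y_i}$ of $\bD/\hbar$. Then $1+\hbar^mv$ is an
automorphism of $\bD/\hbar^{m+1}$. Let $\bM_\phi$ be $\bM/\hbar^{m+1}$ with $f$
acting as $f+\hbar^mv(f)$. The argument of \cite[\S2.3]{BGKP} gives the
following.

\begin{lemma}\label{normal}
Let $\mathcal L$ be a deformation of $L$ of order $m\geq1$. As a $\bD$-module,
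$J\mathcal L$ is isomorphic to $\bM$ if $m=\infty$, and to some $\bM_\phi$ with
$\phi(0)=0$ otherwise.
\end{lemma}
\textit{Proof.} Choose a linear splitting $L\to J\mathcal L$ over $S$, and let
$e$ be the image of a local frame. Then $e$ freely generates $J\mathcal L$ over
$\bU/\hbar^{m+1}$, and $y_ie=\hbar^k\phi_ie$ with $k\geq1$ and $\phi_i\in\bU$.
The relation $[y_i,y_j]=0$ reads
$$
\hbar^{k+1}(\partial_{x_i}\phi_j-\partial_{x_j}\phi_i)+\hbar^{2k}[\phi_j,\phi_i]
\equiv0\pmod{\hbar^{m+1}}.
$$
If $k<m$ it follows that $\phi\equiv d_xf$ modulo $\hbar$, with $f(0)=0$.
Replacing $e$ by $\exp(-\hbar^{k-1}f)e$ raises $k$. For $m=\infty$ the process
converges. Otherwise we reach $k=m$, and one more such change, with
$f=\sum\phi_i(0)x_i$, gives $\phi(0)=0$. $\square$

\bigskip
\noindent
For $1\leq m<\infty$, a \textit{datum of order $m$} is a triple $(b,\psi,\phi)$
with $b$ admissible, $\psi\in\Omega^1(J\O_Y)$ and $\phi\in J\Omega_F^1$, such
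that
\begin{equation}\label{datum}
\hbar^{m-1}\textrm{ divides }B,\qquad B_{m-1}=\nabla\psi,\qquad
d_x\psi=\nabla\phi,
\end{equation}
and such that $\bM/\hbar$ with the connection $\nabla^b+\hbar^{m-1}\psi$ is
isomorphic to $JL$. It is \textit{normalized} if $\phi(0)=0$ and
$\psi|_{x=0}=0$. The two moves
\begin{align}
(b,\psi,\phi)&\mapsto(b,\ \psi-\nabla f,\ \phi-d_xf),&&f\in J\O_Y,\ f(0)=0,
\label{move1}\\
(b,\psi,\phi)&\mapsto(b-\hbar^{m-1}c,\ \psi-c,\ \phi),&&c\in\Omega^1(\bW_0),
\label{move2}
\end{align}
take data to data; for $m=1$ the first one conjugates the connection by $e^f$.
Any datum becomes normalized if we apply \eqref{move1} with
$f=\sum\phi_i(0)x_i$ and then \eqref{move2} with $c=\psi|_{x=0}$.

\begin{prop}\label{last}
(i) $L$ deforms to all orders if and only if there is an admissible $b$ with
$B=0$ and $(\bM/\hbar,\nabla^b)\simeq JL$.

(ii) For a normalized datum of order $m$ we have $\beta_{m-1}\in\F^2$, and
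$\beta_m$ is closed modulo $\F^1$. The bundle $L$ deforms to order $m$ if and
only if $[\beta_m]=0$ in $H^2(Y,\O_Y)$ for some normalized datum of order $m$.
\end{prop}
\textit{Proof.} By Lemma \ref{normal}, a deformation gives a flat connection on
$\bM$ or on some $\bM_\phi$ with $\phi(0)=0$, whose reduction is $JL$.
Conversely, take such a connection and push its de Rham complex forward to $Y$.
This complex is flat in $\hbar$, and over each affine open set its reduction
resolves $L$. Hence its zeroth cohomology sheaf is flat and complete, with
reduction $L$. It is an $\O_\hbar$-module because $\O_\hbar$ maps to horizontal
sections of $\bD$. It remains to describe the flat connections. We put
$e=1\otimes l$ for a local frame $l$ of $L$.

An endomorphism of the $\bD$-module $\bM$ sends $e$ to $ce$ with $d_xc=0$, i.e.
with $c\in\bW$. So every connection on $\bM$ is some $\nabla^b$, which proves
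(i).

\medskip
\noindent
\textit{Connections on $\bM_\phi$.} The Leibniz rule says that these are the
operators $\nabla^b+\delta$ with $[\delta,f]=-\hbar^m(\nabla v)(f)$ for the
untwisted action of $f\in\bD$. Such a $\delta$ is determined by $\delta e=ce$,
where $c\in\Omega^1(\bU/\hbar^{m+1})$. From $y_ie=0$ we get
$d_xc\equiv\hbar^{m-1}\nabla\phi$ modulo $\hbar^m$. After absorbing $c|_{x=0}$
into $b$ we have $c=\hbar^{m-1}\psi$, where
$$
\psi\in\Omega^1(\bU),\qquad\psi|_{x=0}=0,\qquad d_x\psi\equiv\nabla\phi\pmod\hbar.
$$
Conversely, for any such $\psi$ the derivation $\eta=-\nabla v-\{\psi,\cdot\}$
of $\bD/\hbar$ preserves the ideal $(y)$. It therefore acts on
$\bM/\hbar=J\O_Y\otimes L$ through the first factor, and
$\delta=\hbar^{m-1}\psi+\hbar^m\eta$ satisfies the required identity. So the
connections on $\bM_\phi$ are exactly the operators
$\nabla'=\nabla^b+\hbar^{m-1}\psi+\hbar^m\eta$.

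\medskip
\noindent
\textit{Curvature.} Since $\eta e=0$, we have
\begin{equation}\label{square}
(\nabla')^2e=\big(-B+\hbar^{m-1}\nabla\psi+\hbar^{2m-2}\psi^2\big)e
+\hbar^m\eta(\nabla'e),
\end{equation}
where $\nabla\psi$ is computed in $\bD$. As $\psi^2=\frac12[\psi,\psi]$ is
divisible by $\hbar$, the curvature vanishes modulo $\hbar^m$ precisely when
\eqref{datum} holds. It is then multiplication by $\hbar^mC$ for a closed
$C\in\Omega^2(J\O_Y)$. Adding $\hbar^mc'$ to $\nabla'$ adds $\nabla c'$ to $C$.
By Lemma \ref{classes}(iii), it is enough to prove that $\beta_{m-1}\in\F^2$ and
that $C(0)+\beta_m$ is exact modulo $\F^1$.

The field $v$ vanishes at the origin, hence so does $\nabla v$ modulo $\F^1$.
Therefore the linear part $\sum(\nabla\phi)_i(0)x_i$ of $\psi$ modulo $\hbar$
has coefficients in $\F^1$. The form $\beta_{m-1}=(\nabla\psi)(0)$ is obtained
by pairing it with the weight $-1$ part of $a$, so it lies in $\F^2$.

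From now on we work modulo $\F^1$. Then $\psi$ has weight at least 2, and $\eta$
vanishes at the origin. So the last term of \eqref{square} does not contribute
to $C(0)$. Neither does $\psi^2$, which lies in the ideal $(x)\subset\bU$. The
weight 2 part $w$ of $\nabla\psi$ takes values in $Sym^2V$, and we get
$$
C(0)=-\beta_m+\tfrac12\sum_i\partial_{x_i}\partial_{y_i}w.
$$
Both $\nabla$ and $\eta$ preserve $(y)$ and $\mathfrak m$, so they act on
$(y)/\mathfrak m(y)=N^\vee$. Since $\nabla^2v=0$ we have
$\nabla\eta=-\{\nabla\psi,\cdot\}$. Taking traces on $N^\vee$ gives
$d\tr\eta=\sum_i\partial_{x_i}\partial_{y_i}w$, as required. $\square$

\subsection{The criterion.}

By an \textit{action} on $L$ we mean a morphism of $\O_\hbar$-bimodules
$\gamma:\mathcal J\to\mathcal End_\C(L)$ with $\gamma(\hbar)=1$. It is
\textit{flat} if $[\gamma(j),\gamma(j')]=\gamma(\hbar^{-1}[j,j'])$. In a local
splitting of $\O_\hbar/\hbar^2$ this is the operator $\gamma$ of \cite{BGP}, and
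the class in $H^1(Y,N)$ computed in their Theorem 7 is the obstruction to its
existence. A deformation of order $m\geq1$ gives the action
$\gamma(j)=\hbar^{-1}j$, which is flat if $m\geq2$.

\begin{lemma}\label{start}
(i) Suppose that $L$ has an action, or that $Y$ is projective and $[B_0]$ maps
to zero in $\H^2(Y,\Omega_F^{\leq1})$. Then a datum of order 1 exists.

(ii) Suppose that $L$ has a flat action, or that $Y$ is projective and
$[B_0]=0$. Then $(\bM/\hbar,\nabla^b)\simeq JL$ for some admissible $b$.
\end{lemma}
\textit{Proof.} Choose any admissible $b$ and any isomorphism of modules
$\bM/\hbar\simeq JL$. The connection of $JL$ becomes $\nabla^b+\psi$, and its
flatness gives $B_0=\nabla\psi$. It suffices to find $\phi$ with
$d_x\psi=\nabla\phi$, and with $d_x\phi=0$ in case (ii). Indeed, in case (ii)
the move \eqref{move1} then makes $\phi=0$, after which \eqref{move2} makes
$\psi=0$.

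An action takes values in first order operators, so it induces a horizontal
bimodule map $\gamma:\bJ\to End_{\O_S}(JL)$. The module $\bM$ gives another
bimodule map $\gamma_0(j)=\hbar^{-1}j$, which is horizontal for $\nabla^b$.
Their difference kills $\hbar$, so it is an element $\phi\in J\Omega^1_F$, and
$\gamma(y_i)=\partial_{x_i}+\phi_i$. Horizontality of $\gamma$ now reads
$\nabla\phi=d_x\psi$, and flatness gives $d_x\phi=0$.

In the projective case Lemma \ref{classes} gives $B_0=\nabla\psi'$ and
$d_x\psi'=\nabla\phi'$, where in case (ii) we may take $\phi'=0$. The closed
form $\psi-\psi'$ has a class in $H^1(Y,\O_Y)$, which comes from $H^1_{DR}(Y)$
by Hodge theory. Thus $\psi-\psi'=\alpha+\nabla f$ with $\alpha$ a scalar form,
and $\phi=\phi'+d_xf$ works. $\square$

\begin{theorem}\label{main}
Let $L$ be a line bundle on a smooth coisotropic subvariety $Y\subset X$, and
let $1\leq m\leq\infty$. Consider the conditions
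\begin{itemize}
\item[(A)] $L$ has an action, which is flat if $m\geq2$;
\item[(B)] $\iota_k=0$ for $k\leq m-2$, $\iota_{m-1}\in\F^{2p+2}$ and
$\iota_m\in\F^{2p+1}$. For $m=\infty$ this means $\iota(L)=0$.
\end{itemize}
If $L$ deforms to order $m$ then (A) and (B) hold. If $Y$ is semiregular the
converse is true. If $Y$ is semiregular and projective, then $L$ deforms to
order $m$ if and only if (B) holds.
\end{theorem}
\textit{Proof.} Suppose that a deformation exists. We have already seen that (A)
holds. For $m=\infty$, Proposition \ref{last} gives $b$ with $B=0$. For finite
$m$ it gives $b$ such that $\hbar^{m-1}$ divides $B$, $\beta_{m-1}\in\F^2$, and
$\beta_m$ is exact modulo $\F^1$. In both cases (B) follows from Proposition
\ref{index}.

Now let $Y$ be semiregular, assume (B), and assume that (A) holds or that $Y$ is
projective. Since $s_\infty[B_0]=p!\,\iota_0$, the class $[B_0]$ vanishes if
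$m\geq2$, and its image in $\H^2(Y,\Omega_F^{\leq1})$ vanishes if $m=1$. So
Lemma \ref{start} applies under either assumption. For $m=1$ it gives a datum of
order 1.

For $m\geq2$ it gives $b$ with $(\bM/\hbar,\nabla^b)\simeq JL$, and then $\hbar$
divides $B$. Suppose that $\hbar^k$ divides $B$, where $1\leq k\leq m-2$. Then
$s_\infty[B_k]=p!\,\iota_k=0$, so $B_k$ is exact. By \eqref{change} we can
remove it by adding a multiple of $\hbar^k$ to $b$. If $m=\infty$ these
corrections converge to a solution of $B=0$, and we conclude by Proposition
\ref{last}(i). If $m$ is finite we arrive at $B$ divisible by $\hbar^{m-1}$. As
$\iota_{m-1}\in\F^{2p+2}$ and $s_1$ is injective, $[B_{m-1}]$ maps to zero in
$\H^2(Y,\Omega_F^{\leq1})$. Lemma \ref{classes}(ii) completes $b$ to a datum of
order $m$.

Thus for each finite $m$ we have a datum, which we normalize. By Propositions
\ref{last}(ii) and \ref{index}(ii), $s_0[\beta_m]$ is the image of
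$p!\,\iota_m$ in $\H^{2p+2}(Y,\Omega_Y^{\leq2p})$. It vanishes by (B). Hence
$[\beta_m]=0$, and the deformation exists. $\square$

\bigskip
\noindent
\textbf{Remark.} To construct a deformation from (A) and (B) we used only $s_0$
for $m=1$, only $s_0$ and $s_1$ for $m=2$, and only $s_\infty$ for $m=\infty$.
The vanishing assumptions of \cite{BGP} and \cite{Pe} make the sources of the
relevant maps zero. For $p=0$ and $m=\infty$ we recover the criterion of
\cite{BGKP}, with (A) in place of their equation in $\H^2(Y,\Omega_Y^{\geq1})$.

\section{The projective case.}

In this section $Y$ is projective.

\subsection{Semiregular subvarieties.}

\begin{lemma}\label{hodge}
$Y$ is semiregular if multiplication by $\sigma^p$ is injective as a map
$H^2(Y,\O_Y)\to H^2(Y,\Omega_Y^{2p})$ and as a map
$H^1(Y,N)\to H^1(Y,\Omega_Y^{2p+1})$.
\end{lemma}
\textit{Proof.} The map $H^0(Y,\Omega_F^2)\to H^0(Y,\Omega_Y^{2p+2})$ is always
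injective. Suppose that $c\in\ker s_j$ lifts to the subcomplex of forms of
degree at least $i$. The Hodge spectral sequence of $Y$ degenerates, so the
leading term of this lift, in $H^{2-i}(Y,\Omega_F^i)$, is killed by $\sigma^p$.
It is therefore zero, and $c$ lifts to forms of degree at least $i+1$. After
three steps $c=0$. $\square$

\begin{corr}\label{examples}
In each of the following cases $Y$ is semiregular, so that a line bundle $L$ on
$Y$ deforms to all orders if and only if $\iota(L)=0$.
\begin{enumerate}
\item $T_F$ is a direct summand of $T_Y$.
\item The null foliation is given by a smooth morphism $f:Y\to Z$ with connected
fibers onto a projective variety.
\item $X$ is projective, $Y$ is a divisor, and $H^2(X,\O_X)\to H^2(Y,\O_Y)$ is
onto. The last condition holds if $Y$ is nef and big.
\end{enumerate}
\end{corr}
\textit{Proof.} We may assume $p\geq1$, and we check the conditions of Lemma
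\ref{hodge}. In the first case $\sigma^p:\Omega_F^j\to\Omega_Y^{2p+j}$ is split
injective.

In the second case $\sigma$ descends to a symplectic form on $Z$, so $\pi_1(Z)$
is virtually abelian \cite{Be}. The Zariski closure of the monodromy group of
$f$ has semisimple identity component \cite[4.2.9]{De}. Hence the monodromy is
finite. Pullback to a finite \'etale cover is injective on cohomology, so we may
assume that the monodromy is trivial. By the invariant cycle theorem
\cite[4.1.1]{De}, each bundle $R^cf_*\Omega_F^j$ then has a frame coming from
$H^c(Y,\Omega_Y^j)$. By the Leray spectral sequence these classes generate
$H^\bullet(Y,\Omega_F^j)$ over $H^\bullet(Z,\O_Z)$. So the restriction
$H^\bullet(Y,\Omega_Y^j)\to H^\bullet(Y,\Omega_F^j)$ is onto for every $j$. Its
Serre dual is multiplication by $\sigma^p$ on $H^\bullet(Y,\Omega_F^{q-j})$.

In the third case $\sigma^p:N\to\Omega_Y^{2p+1}$ is an isomorphism. A class in
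$H^2(Y,\O_Y)$ is the restriction of $\overline\alpha$ for some
$\alpha\in H^0(X,\Omega_X^2)$. If $\sigma^p$ kills it, then
$\omega^p\,\overline\alpha\,[Y]=0$ in $H^3(X,\Omega_X^{2p+1})$. Since
$\omega^p:\Omega^1_X\to\Omega_X^{2p+1}$ is an isomorphism,
$\overline\alpha\,[Y]=0$. Then $\int_Y\alpha\,\overline\alpha\,h^{2p-1}=0$ for a
K\"ahler form $h$ on $X$, whence $\alpha|_Y=0$. Finally, if $Y$ is nef and big
then $H^3(X,\O_X(-Y))=0$ by Kawamata--Viehweg vanishing. $\square$

\bigskip
\noindent
For example, when $p=1$ the condition $\iota(L)=0$ is the quadratic equation
$12\,\Theta^2+c_2(Q)=0$.

\subsection{First order deformations.}

Here we do not assume semiregularity. The algebra $H^\bullet(Y,\Lambda^\bullet Q)$
is computed by the subalgebra $\Lambda^\bullet Q\otimes\Omega^\bullet_{S/Y}$ of
$\bigoplus\F^j/\F^{j+1}$, and this fixes the signs in its product. A connection
on $\pi^*Q$ which extends the Bott connection along the preimage of the null
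foliation has curvature in $(Q)$. Its second Chern form defines Bott's lift
$c_2^F(Q)\in H^2(Y,\Lambda^2Q)$ of $c_2(Q)$.

By \eqref{zeta} and the equation $B_0=\nabla\psi$ from the proof of Lemma
\ref{start}, the class $\Theta_0=\omega_1|_Y-c_1(L)+\frac12c_1(K_Y)$ lies in
$\F^1$. Let $\overline\Theta_0$ be its image in $H^1(Y,\Omega_Y^1)$, and let
$\overline\omega_2$ be the image of $\omega_2$ in $H^2(Y,\O_Y)$.

\begin{theorem}\label{first}
Let $Y$ be any smooth projective coisotropic subvariety of $X$. Then $L$ has a
first order deformation if and only if $\overline\Theta_0$ is the image of a
class $\xi\in H^1(Y,Q)$ such that
\begin{equation}\label{firsteq}
\sigma^p\,\overline\omega_2+p\,\sigma^{p-1}\Big(\frac{\xi^2}2+\frac{c_2^F(Q)}{24}\Big)=0
\end{equation}
in $H^2(Y,\Lambda^{2p}Q)\simeq H^2(Y,\O_Y)$. For $p=0$ the second term is
omitted.
\end{theorem}
\textit{Proof.} Take a normalized datum of order 1. Since $\beta_0\in\F^2$, the
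form $\zeta$ of \eqref{zeta} agrees with the closed form $\theta_0^b$ modulo
$\F^2$. It defines a lift $\xi\in H^1(Y,Q)$ of $\overline\Theta_0$. We claim
that for this $\xi$ the left side of \eqref{firsteq} equals
$\sigma^p[\beta_1]$. This is clear for $p=0$. For $p\geq1$, the coefficient of
$\hbar$ in \eqref{trans} with $k=0$ gives
$$
\sigma^p(\theta_1^b-\beta_1)+p\,\sigma^{p-1}\Big(\frac{\zeta^2}2
+\frac{c_2(R|_{\hbar=0})}{24}\Big)=d\mu,
$$
where $\mu$ is a multiple of the coefficient of $\hbar^{1-p}$ in
$\tau(n,\ldots,n)$. The count leading to \eqref{pole} shows that each term of
this coefficient contains the polar part of $n^{(1)}$ exactly $2p$ times. So
$\mu\in(Q)^{2p}$. The terms of \eqref{split} which are linear in $Q$ and of
order $\hbar^{-1}$ say that $\nabla_1$ is torsion free modulo $\hbar$, i.e. that
$du$ is the alternation of $\nabla_1u$ for $u\in Q$. Hence $\nabla_1$ extends
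the Bott connection modulo $\hbar$, and the claim follows.

By Proposition \ref{last}(ii), it remains to show that every lift of
$\overline\Theta_0$ comes from a normalized datum. If there is a lift, then
$\Theta_0$ maps to zero in $\H^2(Y,\Omega_F^{\leq1})$. So does $[B_0]$, by
\eqref{zeta} and Lemma \ref{classes}. Lemma \ref{start} then provides one
normalized datum $(b,\psi,\phi)$.

Add to $\phi$ the jet of a section $\nu\in H^0(Y,N)$, and normalize again. This
uses \eqref{move1} with $f=\nu\in N\subset V$, and then adds
$(\nabla f)|_{x=0}$ to $b$. The scalar part of this form is $-\widetilde\nu$,
where $\widetilde\nu$ is a lift of $\nu$ to $\pi^*\Omega^1_Y$. Thus $\theta_0^b$
changes by $-d\widetilde\nu$, and $\xi$ changes, up to sign, by the coboundary
of $\nu$. The sequence $H^0(Y,N)\to H^1(Y,Q)\to H^1(Y,\Omega^1_Y)$ is exact, so
all lifts occur. $\square$

\bigskip
\noindent
\textbf{Remark.} The term with $c_2^F(Q)$ is a transverse Rozansky--Witten
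class. For $Y=X$ it appears in \cite{NT}, and its role for general $Y$ was
anticipated in \cite{Pe}.

\section{Two counterexamples.}

Both examples use the Moyal product $f*g=\mathrm{mult}\circ\exp(\hbar P/2)(f\otimes g)$
of an invariant bivector $P$ on a commutative algebraic group.

\subsection{Twists which are flat along the null foliation.}

The following example satisfies all the assumptions of \cite[\S4.3]{BGP}.

\begin{theorem}\label{twist}
There is a symplectic sixfold $X$, with a quantization given by a global star
product whose first order term is $\frac12P$, and a smooth divisor $Y\subset X$
with $H^1(Y,\O_Y)=H^2(Y,\O_Y)=0$, such that $\O_Y$ deforms to all orders but
some line bundle with a flat connection along the null foliation has no second
order deformation.
\end{theorem}
\textit{Proof.} Let $E$ be an elliptic curve and $E^\natural$ its nontrivial
extension by $\mathbb G_a$. The direct image of $\O_{E^\natural}$ on $E$ is
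filtered with quotients $\O_E$, and the connecting maps $H^0\to H^1$ between
consecutive quotients are isomorphisms. Hence $H^\bullet(E^\natural,\O)=\C$.

Put $G=E^\natural\times E\times E^\natural$. Choose bases of invariant vector
fields $\{w,\partial_1\}$, $\{\partial_2\}$, $\{\partial_3,\partial_4\}$ on the
three factors, with $w$ tangent to $\mathbb G_a$. On $G\times\mathbb G_a$, with
last coordinate $y$, take the Moyal product of
$$
P=\partial_1\wedge\partial_2+\partial_3\wedge\partial_4+\partial_y\wedge w.
$$
It is invariant under $-1$. Remove the finitely many fixed points of $-1$ and
pass to the quotient. This gives $X$, and $Y$ is the image of $y=0$. The left
ideal generated by $y$ is invariant, and the quotient by it deforms $\O_Y$ to
all orders. Removing points from the fivefold $G$ does not change $H^1(\O)$ or
$H^2(\O)$. We have $H^2(G,\O)=0$, and $-1$ acts by $-1$ on
$H^1(G,\O)=H^1(E,\O)$. So both groups vanish on $Y$.

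The null foliation is spanned by $w$. Pull back the divisor
$0\times E+E\times0$ along the map from the first two factors of $G$ to
$E\times E$. The result is symmetric and is a union of leaves. It therefore
defines a line bundle $M$ on $Y$ with a flat connection along the null
foliation.

Here $p=2$ and $\dim Y=5$, so $\F^{2p+2}=0$. By Theorem \ref{main}, a second
order deformation of $M^k$ forces $\iota_1(M^k)=0$. This class is a quadratic
polynomial in $k$ with leading coefficient $\frac12\sigma\,c_1(M)^2$. Now
$c_1(M)^2$ comes from a generator of $H^4_{DR}(E\times E)$, while $\sigma$
restricts to a generator of $H^2_{DR}$ of the third factor of $G$. Their product
is nonzero in $H^6_{DR}(G)$, and it stays nonzero when points are removed. Hence
$M^k$ has a second order deformation for at most two values of $k$. $\square$

\subsection{Failure of the criterion without semiregularity.}

\begin{lemma}\label{unique}
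Suppose that $H^1_{DR}(Y)\to\H^1(Y,\Omega_F^\bullet)$ is onto. Then the class
$[B_k]$ is the same for all admissible $b$ such that $\hbar^k$ divides $B$.
\end{lemma}
\textit{Proof.} Let $b$ and $b+\hbar^jc$ be two such forms. If $j\geq k$ apply
\eqref{change}. If $j<k$ then $c$ is closed modulo $\hbar$. So
$c\equiv\alpha+\nabla f$, with $\alpha$ a closed scalar form, $f\in\bW$ and
$f(0)=0$. Put $g=\exp(\hbar^jf)$ and replace $b$ by
$g^{-1}bg+g^{-1}\nabla_0g+\hbar^j\alpha$. This conjugates $B$ by $g$, so it
preserves $B_k$, and it raises $j$. $\square$

\begin{theorem}\label{sharp}
There is a smooth coisotropic subvariety $Y$ of a symplectic abelian variety $X$
with the following property. For each $m\geq3$ there is a quantization of $X$
for which $\iota(\O_Y)=0$, and $\O_Y$ deforms to order $m-1$ but not to order
$m$. In particular (A) and (B) hold to all orders.
\end{theorem}
\textit{Proof.} Let $\Sigma$ be a non-hyperelliptic curve of genus 4 in its
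Jacobian $A$. Put $X=A\times A$ and $Y=A\times\Sigma$. Choose bases $u_i$ and
$v_i$ of invariant fields on the two factors, and let $P=\sum u_i\wedge v_i$.
Then $Y$ is coisotropic and $p=1$. We identify
$\mathrm{Lie}\,A=H^0(\Sigma,K_\Sigma)^*=H^1(\Sigma,\O)=H^1(A,\O)$, and choose
$v_1$ off the quadric which contains the canonical curve.

\medskip
\noindent
\textit{The quantization.} Let $A'$ be the extension of $A$ by $\mathbb G_a$
with class $v_1$, and let $\rho:G=A\times A'\to X$ be the projection. Let $w$ be
the vertical invariant field, and lift the $v_i$ to invariant fields on $A'$.
Let $\mu_i,\nu_i,\lambda$ be the closed 1-forms dual to $u_i,v_i,w$. The class
$[\lambda]\in H^1_{DR}(A')=H^1_{DR}(A)$ maps to $\pm v_1\in H^1(A,\O)$. Inside
$\rho_*\O_G[[\hbar]]$ with the Moyal product of $\sum u_i\wedge v_i$, put
$$
\O_\hbar=\ker(w-\hbar^mv_1),\qquad\O_\hbar'=\ker w.
$$
Since $w$ is locally onto with kernel $\O_X$, both are quantizations of $X$, and
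they agree modulo $\hbar^m$. In $\O_\hbar'$ the functions on the second factor
multiply in the usual way. The ideal $I_\Sigma$ is locally generated by a
regular sequence of such functions, so by the Koszul complex
$\O'_\hbar/\O'_\hbar I_\Sigma$ deforms $\O_Y$ to all orders. Hence $\O_Y$
deforms to order $m-1$ over $\O_\hbar$.

\medskip
\noindent
\textit{The index class.} Replace $S$ by $S\times_XG$. The Taylor expansion
$f\mapsto\exp(\sum s_iu_i+t_iv_i)f$ identifies the jets of either quantization
with the Weyl algebra in $s_i,t_i$ over $\O_S$. For $\O_\hbar$ the connection
becomes $d-\sum(\mu_i\partial_{s_i}+\widetilde\nu_i\partial_{t_i})$, where
$\widetilde\nu_1=\nu_1+\hbar^m\lambda$ and $\widetilde\nu_i=\nu_i$ for $i>1$.
For $\O'_\hbar$ the term with $\lambda$ is absent. Therefore
$$
\per(\O_\hbar)=\sum[\widetilde\nu_i\wedge\mu_i]=[\omega]+\hbar^m[\lambda\wedge\mu_1],
\qquad\per(\O'_\hbar)=[\omega].
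$$
For $j>1$ the integral $\int_\Sigma[\lambda]\,\nu_j$ is proportional to
$\nu_j(v_1)=0$. So $[\widetilde\nu_i\wedge\widetilde\nu_j]$ vanishes on $\Sigma$
for all $i,j$. The Chern classes of $K_Y$ and $Q$ come from $\Sigma$. It follows
that $\Theta^2=0$ and $c_2(Q)=0$, i.e. $\iota(\O_Y)=0$.

\medskip
\noindent
\textit{The obstruction.} The two Taylor expansions agree modulo $\hbar$. So the
two quantizations have the same ideal $\bJ$, and after the same change of
coordinates in Lemma \ref{darboux} they have the same admissible forms. Their
forms $\theta$ differ by $\hbar^{m-1}\lambda\wedge\mu_1+d\alpha$ for some
$\alpha\in\Omega^1[[\hbar]]$. For $\O'_\hbar$ there is an admissible $b'$ with
zero curvature. By \eqref{curv}, the form $b=b'-\alpha$ has
$B=\hbar^{m-1}\lambda\wedge\mu_1$ for $\O_\hbar$.

The bundle $N$ is the pullback of the normal bundle $N_\Sigma$ of $\Sigma$ in
$A$, and $\mu_i$ restricts along the leaves to the normal field $\pm v_i$.
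Consider the exact sequence
$$
\mathrm{Lie}\,A\to H^0(N_\Sigma)\to H^1(T_\Sigma)\to
H^1(\O_\Sigma)\otimes\mathrm{Lie}\,A\to H^1(N_\Sigma).
$$
Its third arrow is dual to the multiplication
$H^0(K_\Sigma)^{\otimes2}\to H^0(K_\Sigma^2)$, so it is injective by Max
Noether's theorem. Thus the closed forms $\mu_i$ span $H^0(Y,N)$. Since
$H^1_{DR}(Y)$ also maps onto $H^1(Y,\O_Y)$, Lemma \ref{unique} applies.

If $\O_Y$ deformed to order $m$, there would be a datum of order $m$. By Lemmas
\ref{unique} and \ref{classes}(ii), the class $[\lambda\wedge\mu_1]$ would map
to zero in $\H^2(Y,\Omega_F^{\leq1})$. The group $H^1(Y,N)$ injects into
$\H^2(Y,\Omega_F^{\leq1})$, because $d$ vanishes on $H^1(Y,\O_Y)$. So
$v_1\otimes v_1$ would map to zero in $H^1(N_\Sigma)$, and would come from
$H^1(T_\Sigma)$. But the image of $H^1(T_\Sigma)$ is annihilated by the quadric
through the canonical curve. This contradicts the choice of $v_1$. $\square$

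\end{document}
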